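\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\up}{\mathit{up}}
\newcommand{\pre}{\operatorname{pre}}
\newcommand{\PSPACE}{\textsc{Pspace}}
\newcommand{\PTIME}{\textsc{Ptime}}
\newcommand{\edge}[1]{\xrightarrow{\;#1\;}}

\title{Termination of the static analysis for updatable timed automata
made simpler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reachability in updatable timed automata can be approached by first
computing a set of clock constraints for each state. Gastin, Mukherjee and
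Srivathsan designed such a static analysis and proved that its termination
is decidable in polynomial time for unary constants, and \PSPACE-complete
for binary constants. Their upper bounds come from finding and pumping a
cycle. Their lower bound relies on the theorem of Fearnley and Jurdzi\'nski
on bounded one-counter automata. We give a short proof that uses neither.
For the upper bounds, we observe that a large maximal constraint can only
be derived from a constraint that is small or maximal. For the lower bound,
we show that four extra edges let a one-counter automaton evaluate a
universal quantifier.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD} model real-time systems using clocks that can be
tested and reset. In \emph{updatable timed automata} (UTA)~\cite{BDFP}, a
transition may also perform assignments such as $x:=y+2$ or $x:=x-1$. These
are convenient for describing preemptive schedulers~\cite{FKPY}, but they
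make reachability undecidable.

Gastin, Mukherjee and Srivathsan~\cite{GMS19,GMS20} approach reachability
through a static analysis, which propagates clock constraints backwards
along transitions until a fixed point is found. The resulting sets define a
simulation that prunes the exploration of the automaton. In~\cite{GMS20}
the guards are used to discard some of the constraints, and the outcome is
called the \emph{reduced $\Gg$-map}. Its computation may run forever. The
main complexity theorem of~\cite{GMS20} says that deciding whether it stops
is in \PTIME\ when constants are written in unary, and is
\PSPACE-complete when they are written in binary.

\paragraph{Contributions.}
We give a simpler proof of this theorem in full
(Theorem~\ref{thm:main}). The only outside results it uses are Savitch's
theorem and the \PSPACE-hardness of quantified Boolean formulas (QBF).

Both upper bounds follow from a threshold that no constant in a finite
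reduced $\Gg$-map can exceed. In~\cite{GMS20}, the threshold is obtained by
selecting an increasing subsequence of a long derivation, extracting a
positive cycle and showing that this cycle can be iterated. We get the same
threshold without any cycle, by tracing back the largest constraint.

The main simplification is in the lower bound. The proof in~\cite{GMS20}
imports its hardness from Fearnley and Jurdzi\'nski~\cite{FJ}. They pass
from QBF to subset-sum games (building on~\cite{Travers}), then to
counter-stack automata, and then to bounded one-counter automata. Their
correctness argument matches strategies with runs made of exponentially
many plays. We replace this whole chain by an induction on quantifiers,
whose only nontrivial step is a computation with two congruences
(Lemma~\ref{lem:cap}).

\paragraph{Related work.}
We know of no other proof of the theorem of~\cite{GMS20}. The route
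of~\cite{FJ} is still the one followed in recent lecture notes~\cite{SB}.
Several of our ingredients are borrowed. The translation of counter values
into diagonal constraints (Proposition~\ref{prop:uta}) is that
of~\cite{GMS20}, slightly trimmed, and the shifting of large constants
(Lemma~\ref{lem:shift}) also underlies the pumping argument there. The
tracing argument adapts the principle behind the Bellman--Ford algorithm,
that prefixes of optimal paths are optimal. From~\cite{FJ} we take the idea
of running one gadget repeatedly in the high digits of a counter while the
low digits serve as memory. Loops that move a number between blocks of
digits, followed by an upper-bound test, are used by Mazowiecki and
Pilipczuk~\cite{MP}. Treating quantifiers as unions and intersections of
sets of numbers is familiar from circuits over such sets~\cite{MW,Travers}.
We have not seen the construction of Lemma~\ref{lem:cap} elsewhere.

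\paragraph{Organization.}
Section~\ref{sec:prelim} recalls the static analysis.
Section~\ref{sec:upper} proves the upper bounds, and
Section~\ref{sec:lower} proves the lower bound and concludes the theorem.
Section~\ref{sec:sub}, which is not needed for the theorem, revisits the
two classes on which~\cite{GMS20} shows that the analysis always stops.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a finite set of \emph{clocks}, ranging over the non-negative
reals. An \emph{atomic constraint} is one of the \emph{trivial} constraints
$\top,\bot$, or has the form $\tau\bowtie c$. Here the \emph{term} $\tau$
is a clock $x$ or a difference $x-y$ of distinct clocks,
${\bowtie}\in\{<,\le,\ge,>\}$, and $c\in\Nat$ is the \emph{constant}. There
are $|X|^2$ terms. The constraint is \emph{diagonal} if $\tau$ is a
difference. It is an \emph{upper bound} on $\tau$ if $\bowtie$ is $<$ or
$\le$, and a \emph{lower bound} otherwise.

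A \emph{guard} is a conjunction of atomic constraints. An \emph{update}
$\up$ gives each clock $x$ an assignment $x:=c$ or $x:=y+d$, with
$c\in\Nat$, $y\in X$ and $d\in\Int$. Assignments $x:=x$ are left implicit.
A \emph{UTA} has a finite set $Q$ of states and finitely many transitions
$(q,g,\up,q')$ with guard $g$ and update $\up$. Its initial and accepting
states and its runs play no role in the analysis. We let $M$ be the largest
constant in a guard and $L$ the largest absolute value of a constant in an
update (zero if there is none), and we put $K=\max(M,L)$.

For $\varphi=(\tau\bowtie c)$, the constraint $\up^{-1}(\varphi)$ is
obtained by simultaneously replacing each clock with the expression
assigned to it. Moving all numbers to the right gives
\begin{equation}\label{eq:subst}
  \sigma\bowtie c+a,\qquad |a|\le 2L,
\end{equation}
where $\sigma$ is a term, the negative of a clock, or $0$. Neither $\sigma$
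nor $a$ depends on $c$. The result is trivial if $\sigma=0$, if $\sigma$ is
a clock and $c+a<0$, or if $-\sigma$ is a clock and $c+a>0$. Otherwise it
is put in atomic form, by changing the sign of both sides if necessary, and
its constant is $|c+a|$.

\begin{definition}[Reduced propagation~\cite{GMS20}]\label{def:pre}
The constraint $\pre(\varphi,g,\up)$ is $\up^{-1}(\varphi)$, except in the
following three cases.
\begin{center}
\begin{tabular}{|c|l|l|c|}
\hline
 & $\up^{-1}(\varphi)$ & $g$ contains & $\pre(\varphi,g,\up)$\\
\hline
1 & $x<d$ or $x\le d$ & an upper bound on $x$ & $\top$\\
\hline
2 & $x>d$ or $x\ge d$ & an upper bound on $x$ with constant $c<d$
  & $x\ge c$\\
\hline
3 & $x-y\bowtie d$ & an upper bound on $x$ or $x-y$ with constant $c<d$,
  & $\top$\\
  & & or a lower bound on $x-y$ with constant $e>d$ & \\
\hline
\end{tabular}
\end{center}
\end{definition}

Any fixed convention may be used to choose $c$ in Case~2 and to write
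constraints with constant $0$ (for instance $x-y\le0$ or $y-x\ge0$). Our
arguments do not depend on these choices.

We view the analysis as the exploration of a graph. A \emph{node} is a pair
$(q,\varphi)$ of a state and a nontrivial atomic constraint. Each
transition $(q,g,\up,q')$ contributes
\begin{itemize}
\item the \emph{initial nodes} $(q,\varphi)$, where $\varphi$ is an atomic
constraint of $g$ or is $\pre(x\ge0,g,\up)$ for some clock $x$;
\item the \emph{steps} $(q',\varphi)\to(q,\pre(\varphi,g,\up))$.
\end{itemize}
Trivial constraints produce nothing further and are dropped. Initial nodes
have constants at most $K$.

The smallest reduced $\Gg$-map of~\cite{GMS20} is the set $\Gg$ of nodes
reachable from the initial nodes. The fixed-point computation starts from
the initial nodes, and in each round adds the successors of the nodes found
so far. A round adds finitely many nodes, so \emph{the computation
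terminates if and only if $\Gg$ is finite}.

\section{Termination through maximal constraints}\label{sec:upper}

We first note that steps between large constants can be shifted upwards.

\begin{lemma}\label{lem:shift}
For every step $(q,\tau\bowtie c)\to(q',\tau'\bowtie'c')$ we have
$c'\le c+2L$. If $c,c'>K$, then ${\bowtie'}={\bowtie}$, and
$(q,\tau\bowtie c+k)\to(q',\tau'\bowtie c'+k)$ is a step for all
$k\in\Nat$.
\end{lemma}

\begin{proof}
Substitution gives the constant $|c+a|\le c+2L$, and Case~2 can only lower
it. Now let $c,c'>K$. The three cases return only $\top$ or constants at
most $M$, so none of them was applied and $c'=|c+a|$. We cannot have
$c+a=-c'$, because $c+c'>2L$. Hence~\eqref{eq:subst} is already the atomic
constraint $\tau'\bowtie c'$, and replacing $c$ with $c+k$ turns it into
$\tau'\bowtie c'+k$. The three cases treat all constants $d>M$ alike, so
again none applies.
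\end{proof}

\begin{proposition}\label{prop:threshold}
The set $\Gg$ is finite if and only if all its constants are at most
$N=K+2L|Q||X|^2$.
\end{proposition}

\begin{proof}
Only finitely many nodes have constants at most $N$. Conversely, let $\Gg$
be finite and nonempty. The \emph{shape} of a node $(q,\tau\bowtie c)$ is
$(q,\tau,\bowtie)$. Call a node of $\Gg$ \emph{maximal} if it has the
largest constant among the nodes of $\Gg$ with its shape.

Consider a step between two nodes of $\Gg$ with constants above $K$.
\emph{If its target is maximal, then so is its source.} Otherwise $\Gg$
would contain the source with its constant raised by some $k>0$, and by
Lemma~\ref{lem:shift} it would contain the target raised by $k$.

Now take a node whose constant $c$ is the largest in $\Gg$, and a path to
it from an initial node, without repeated nodes. Let $w$ be the last node
on the path with constant at most $K$. Going backwards from the end, we see
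that all nodes after $w$ are maximal. They therefore have distinct shapes,
and by Lemma~\ref{lem:shift} they share the symbol $\bowtie$. So there are
at most $|Q||X|^2$ of them. Each step adds at most $2L$ to the constant,
which gives $c\le N$.
\end{proof}

\paragraph{Deciding termination.}
By Proposition~\ref{prop:threshold}, the computation diverges exactly when
a node with constant above $N$ is reachable. The first such node on a path
has constant at most $N+2L$. It thus suffices to solve reachability in a
graph with at most $4|Q||X|^2(N+2L+1)$ nodes, whose steps are computable in
polynomial time. With unary constants this graph has polynomial size, and
we search it in polynomial time. With binary constants a node has
polynomially many bits, so we can guess a path one node at a time. This
gives a \PSPACE\ procedure, since nondeterministic and deterministic
polynomial space coincide~\cite{Savitch}.

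\section{Hardness of termination}\label{sec:lower}

We evaluate a QBF with a single counter, and then let the constant of a
diagonal constraint play the role of this counter. All numbers are written
in binary.

\begin{definition}
A \emph{counter automaton} has finitely many states, an initial state
$\iota$, and finitely many edges $\ell\edge{p,\,b}\ell'$ with integers $p$
and $b\ge1$. Such an edge leads from the configuration $(\ell,c)$ to
$(\ell',c+p)$, provided that $0\le c+p<b$. We write $R(\ell)$ for the
finite set of values $c$ such that $(\ell,c)$ is reachable from
$(\iota,0)$. A \emph{sink} is a state other than $\iota$ with no outgoing
edge.
\end{definition}

\paragraph{Intersection with four edges.}
To obtain $R(u)\cup R(v)$ for two sinks $u$ and $v$, we merge them. To
obtain $R(u)\cap R(v)$, we run the automaton twice and compare the results.
Both runs must use the same copy of the automaton, since the construction
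will be iterated. We therefore scale the automaton up, and keep the first
result in the low digits of the counter during the second run.

\begin{lemma}\label{lem:cap}
Let $u\ne v$ be sinks of a counter automaton $\Cc$ with
$R(u),R(v)\subseteq[0,m)$, where $m\ge1$ is an integer, and put $B=4m^2$.
Form $\Cc'$ by replacing each label $(p,b)$ with $(Bp,Bb)$, and adding a
sink $f$ and the edges
\begin{align*}
  &u\edge{-(B-m),\ Bm}u,   && u\edge{m^2,\ 2m^2}\iota,\\
  &v\edge{-(B+m-1),\ Bm}v, && v\edge{-m^2,\ m}f.
\end{align*}
Then the set of values with which $\Cc'$ reaches $f$ is $R(u)\cap R(v)$.
\end{lemma}

\begin{proof}
Throughout, $R$ refers to $\Cc$. A \emph{pass} is a part of a run of $\Cc'$
that goes from $\iota$ to $u$ or $v$ along scaled edges. For $0\le r<B$,
the condition $0\le B(c+p)+r<Bb$ is equivalent to $0\le c+p<b$. So the
passes that start with value $r$ reach $u$ with exactly the values $Bs+r$
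for $s\in R(u)$, and likewise for $v$. For $s\in R(u)\cap R(v)$, taking
each loop $s$ times then gives the run
\begin{align*}
  (\iota,0)&\to^*(u,Bs)\to^*(u,ms)\to(\iota,m^2+ms)\\
           &\to^*(v,Bs+m^2+ms)\to^*(v,m^2+s)\to(f,s).
\end{align*}

Conversely, consider a run to $f$. It consists of zero or more passes to
$u$, each followed by loops and the edge to $\iota$, and then one pass to
$v$, followed by loops and the edge to $f$. We claim that each of these
passes starts with a value
\begin{equation}\label{eq:inv}
  r=m^2+ms,\qquad\text{where } s\in R(u)\text{ or }s=-m.
\end{equation}
Such an $r$ is either $0$ or lies in $[m^2,2m^2)$. The first pass starts
with $0$, which is the case $s=-m$. Suppose a pass starts with such an $r$
and reaches $u$ with $Bs'+r$, where $s'\in R(u)$. The loop at $u$ preserves
the residue of the counter modulo $B-m$. This residue is $ms'+r$, because
$0\le ms'+r<3m^2\le B-m$. The edge to $\iota$ needs a counter value below
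$m^2$, which must then be the residue itself. Hence $r=0$, and the next
pass starts with $m^2+ms'$. This proves the claim.

The last pass therefore reaches $v$ with $Bt+m^2+ms$, where $t\in R(v)$ and
$s$ is as in~\eqref{eq:inv}. Let $w\in[0,m)$ be the value at $f$. Modulo
$B+m-1$ we have $B\equiv1-m$ and $w\equiv Bt+ms$, so
\[
  w-t\equiv m(s-t)\pmod{B+m-1}.
\]
As $|w-t|<m$ and $|s-t|\le2m-1$, the two sides differ by less than $2m^2$,
and so they are equal. The left side is then a multiple of $m$, hence zero.
Thus $w=t=s$. In particular $s\ne-m$, and $w\in R(u)\cap R(v)$.
\end{proof}

\paragraph{Evaluating a formula.}
Deciding the truth of a closed formula
$\mathsf{Q}_0z_0\cdots\mathsf{Q}_{n-1}z_{n-1}\,\psi$, with quantifiers
$\mathsf{Q}_i\in\{\exists,\forall\}$ and $\psi$ in conjunctive normal form,
is \PSPACE-hard under polynomial-time many-one
reductions~\cite{SM,Stockmeyer}. Since \PSPACE\ is closed under complement,
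negating the formula gives the same hardness for $\psi$ in disjunctive
normal form. We use it to reprove the hardness theorem of~\cite{FJ}, in the
following form.

\begin{proposition}\label{prop:qbf}
It is \PSPACE-hard to decide whether $R(f)\ne\emptyset$, given a counter
automaton and a sink $f$.
\end{proposition}

\begin{proof}
Take a formula as above, with $n\ge1$ and $\psi$ in disjunctive normal
form. Identify an assignment to $z_0,\dots,z_{i-1}$ with the number
$\sum_{j<i}z_j2^j$. Let $S_i\subseteq[0,2^i)$ be the set of assignments
that satisfy $\mathsf{Q}_iz_i\cdots\mathsf{Q}_{n-1}z_{n-1}\,\psi$. The
formula is true exactly when $S_0\ne\emptyset$. For $i=n,\dots,0$ we build
an automaton $\Cc_i$ with a sink $f_i$ such that $R(f_i)=S_i$.

In $\Cc_n$, each disjunct of $\psi$ has its own chain of $n$ links from
$\iota$ to $f_n$. Link $j$, for $0\le j<n$, has an edge labelled $(0,2^n)$
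unless the disjunct contains the literal $z_j$, and an edge labelled
$(2^j,2^n)$ unless it contains $\neg z_j$. Then $R(f_n)=S_n$.

Given $\Cc_{i+1}$, put $m=2^i$, and add two sinks $u,v$ with edges
$f_{i+1}\edge{0,\,m}u$ and $f_{i+1}\edge{-m,\,m}v$. This gives
\[
  R(u)=\{s\in[0,m)\mid s\in S_{i+1}\},\qquad
  R(v)=\{s\in[0,m)\mid s+m\in S_{i+1}\}.
\]
If $\mathsf{Q}_i=\exists$, then $S_i=R(u)\cup R(v)$, and we merge $u$ and
$v$ into $f_i$. If $\mathsf{Q}_i=\forall$, then $S_i=R(u)\cap R(v)$, and we
apply Lemma~\ref{lem:cap}.

Each quantifier adds at most three states and six edges, and lengthens the
numbers by $O(n)$ bits. So $\Cc_0$ is built in polynomial time.
\end{proof}

\paragraph{From the counter to constraints.}
Given a counter automaton $\Cc$ with a sink $f$, define a UTA $\Aa$ with
the same states, two clocks $x,y$, and the following transitions:
\begin{enumerate}
\item[(a)] for each edge $\ell\edge{p,\,b}\ell'$, a transition from $\ell'$
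to $\ell$ with guard $x\le b-1\wedge y\le0$ and update $x:=x-p$;
\item[(b)] a loop at $\iota$ with guard $x-y\le0$ and update
$x:=0,\ y:=0$;
\item[(c)] a loop at $f$ with guard $\top$ and update $y:=y+1$.
\end{enumerate}

\begin{proposition}\label{prop:uta}
The set $\Gg$ of $\Aa$ is infinite if and only if $R(f)\ne\emptyset$.
\end{proposition}

\begin{proof}
Loop~(b) yields no steps, since it turns every constraint into a trivial
one. Steps along (a) and~(c) keep diagonal constraints diagonal and
non-diagonal ones non-diagonal. The non-diagonal nodes of $\Gg$ all have
constants at most $K$: along~(a), Cases 1 and~2 leave only constants at
most $M$, and along~(c) their constants do not grow. So only the diagonal
nodes matter.

The only initial diagonal node is $(\iota,x-y\le0)$. Along~(a),
substitution turns $x-y\le c$ into $x-y\le c+p$. If $c+p\ge b$, Case~3
discards this constraint because of the guard $x\le b-1$. If $c+p<0$, its
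atomic form is $y-x\ge|c+p|$, and Case~3 discards it because of the guard
$y\le0$. Otherwise it is kept. Thus, if we identify the node
$(\ell,x-y\le c)$ with the configuration $(\ell,c)$, the steps along~(a)
are exactly the moves of $\Cc$. The steps along~(c) are
$(f,c)\to(f,c+1)$.

If $R(f)=\emptyset$, the diagonal nodes of $\Gg$ are therefore the finitely
many reachable configurations of $\Cc$. If $c\in R(f)$, they include
$(f,c+k)$ for all $k\in\Nat$.
\end{proof}

\begin{theorem}[Gastin, Mukherjee and Srivathsan~\cite{GMS20}]
\label{thm:main}
Consider the problem of deciding, given a UTA, whether the computation of
its reduced $\Gg$-map terminates. With unary constants, this problem is in
\PTIME. With binary constants, it is \PSPACE-complete, already for two
clocks.
\end{theorem}

\begin{proof}
The upper bounds were shown at the end of Section~\ref{sec:upper}. By
Propositions \ref{prop:qbf} and~\ref{prop:uta}, non-termination is
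\PSPACE-hard for two clocks. As \PSPACE\ is closed under complement, so is
termination.
\end{proof}

\section{Application to bounded subtraction}\label{sec:sub}

Two classes with finite reduced $\Gg$-maps are identified in~\cite{GMS20}.
Formula~\eqref{eq:subst} handles them together.

\begin{proposition}
All constants in $\Gg$ are at most $M$ in each of the following situations.
\begin{enumerate}
\item[(i)] Every guard has an upper bound on every clock.
\item[(ii)] Every assignment is $x:=0$ or $x:=x-e$ with $e\ge0$, and when
$e>0$ the guard of that transition has an upper bound on $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Say that $x$ \emph{leads} the constraints with term $x$ or $x-y$. By
Definition~\ref{def:pre}, if $g$ has an upper bound on the clock that leads
$\up^{-1}(\varphi)$, then $\pre(\varphi,g,\up)$ is trivial or has constant
at most $M$. This settles~(i).

For~(ii), let $\varphi$ have term $x$ or $x-y$ and constant $c\le M$. Then
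$a=e_x-e_y$ in~\eqref{eq:subst}, where $e_x,e_y\ge0$ are the amounts
subtracted (zero for a clock that is reset or absent). Suppose
$\up^{-1}(\varphi)$ is nontrivial and $|c+a|>c$. Either $a>0$, so that
$e_x>0$ and $x$ leads it, or $c+a<0$, so that $e_y>0$ and $y$ leads it. In
both cases $g$ has an upper bound on the leading clock. Starting from the
guards and the constraints $x\ge0$, we therefore never exceed $M$.
\end{proof}

\section{Conclusion}

We have derived the complexity of termination for the reduced propagation
from two elementary facts. Among large constraints, maximality passes
backwards along a derivation. A one-counter automaton can intersect two of
its own output sets without being copied. The second fact does not involve
clocks, and so it can also shorten other hardness proofs that start from
bounded one-counter automata, such as the one for reachability in timed
automata with two clocks~\cite{FJ}.

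\end{document}
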